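\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\p}{\partial}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\isom}{\mathrm{Isom}}

\begin{document}

\title[Trees and Isotropic Vectors]{Trees, Isotropic Vectors\\
and Actions on Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\HH^\alpha$ be the real hyperbolic space whose Hilbert dimension is the
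cardinal $\alpha$, let $\overline\HH{}^\alpha=\HH^\alpha\cup\p\HH^\alpha$ be
its bordification, and write $\HH^\infty$ when $\alpha=\aleph_0$. Burger,
Iozzi and Monod~\cite{BIM} found a one-parameter family of actions of the
automorphism group of a tree on such a space. They also proved that a
sufficiently transitive group has essentially no other actions. The purpose
of this note is to give a short and elementary proof of this classification.
We prove the construction as well, so that both main theorems of~\cite{BIM}
are obtained in full.

\begin{thmintro}[{\cite[Theorem~A]{BIM}}]\label{thm_A}
Let $\T$ be a tree whose vertex set $V$ has cardinal $\alpha+1$, and let
$\lambda>1$. There are a homomorphism
$\pi_\lambda:\aut(\T)\to\isom(\HH^\alpha)$ and a $\pi_\lambda$-equivariant
embedding $\Psi_\lambda:V\to\HH^\alpha$ with the following properties.
\begin{enumerate}
\item[(i)] $\Psi_\lambda$ has a continuous equivariant extension to
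$V\cup\p\T$, which maps $\p\T$ homeomorphically onto a subset $\Lambda$ of
$\p\HH^\alpha$.
\item[(ii)] $\cosh d(\Psi_\lambda x,\Psi_\lambda y)=\lambda^{d(x,y)}$ for all
$x,y\in V$.
\item[(iii)] The closed convex hull of $\Lambda$ in $\HH^\alpha$ lies within
distance $\cosh^{-1}\sqrt{1+\lambda}$ of $\Psi_\lambda(V)$.
\end{enumerate}
\end{thmintro}

An isometric action on $\HH^\alpha$ is \emph{nonelementary} if it has neither
a fixed point in $\overline\HH{}^\alpha$ nor an invariant geodesic. It is
\emph{irreducible} if no proper hyperbolic subspace is invariant. Two actions
are \emph{equivalent} if an isometry conjugates one to the other.

\begin{thmintro}[{\cite[Theorem~C]{BIM}}]\label{thm_B}
Let $\T_r$ be the regular tree of finite valence $r\geq3$, and let $G$ be a
closed subgroup of $\aut(\T_r)$ that is triply transitive on $\p\T_r$.
\begin{enumerate}
\item[(i)] For each continuous nonelementary $\pi:G\to\isom(\HH^\alpha)$ there
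is $\ell_\pi>0$ such that $\pi$ sends every hyperbolic automorphism of
translation length $n$ to a hyperbolic isometry of translation length
$n\ell_\pi$.
\item[(ii)] Given $\ell>0$, exactly one equivalence class of continuous
irreducible nonelementary homomorphisms $\pi:G\to\isom(\HH^\infty)$ satisfies
$\ell_\pi=\ell$. It is obtained by restricting $\pi_\lambda|_G$, with
$\ln\lambda=\ell$, to its smallest invariant hyperbolic subspace.
\end{enumerate}
\end{thmintro}

The idea for uniqueness is as follows. The horospherical subgroup of an end
$\xi$ is an increasing union of compact groups, so it fixes a vector in the
closed Klein ball by weak compactness. Its fixed vectors form a convex set
which misses the open ball, so there is only one. This attaches an isotropic
ray to $\xi$, and each vertex $x$ selects a vector $v(x,\xi)$ on that ray. By
transitivity, the Gram matrix of these vectors depends only on a scale factor
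and on one number $\lambda$. The group permutes the vectors, so $\lambda$
determines the representation.

The proof in~\cite{BIM} (see also the addendum~\cite{MPadd}) computes the
first cohomology of the stabilizer of an end, classifies certain of its
orthogonal representations by means of Gelfand pairs, and returns to $G$
through a relation in the Bruhat decomposition. From it we keep only the
horospherical subgroup and its filtration. Viola~\cite{Viola} treats forms of
any finite index, for groups with Tits' independence property, using
spherical representations and a theorem of Naimark. Caprace, Lou\'e and
Thom~\cite{CLT} reconstruct the representations by inducing Hecke modules.

The closest work is that of Duchesne and Simon~\cite{DS}. They prove
uniqueness for a much wider class of groups by developing abstract
cross-ratios and marked length spectrum rigidity. The principle that a kernel
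on the boundary determines the action is used there and in~\cite{RS,WY}. For
the weak topology of the Klein ball, see for instance~\cite{Duchesne}. Our
contribution is the direct construction of the vectors $v(x,\xi)$ in
Section~\ref{sec_unique}. It needs no representation theory, no cross-ratios
and no classification of isometries, and we never have to know that the
boundary map is continuous.

\begin{rem*}
For Theorem~\ref{thm_A} we claim only a streamlining of known arguments. The
vectors defining $\Psi_\lambda$, and the idea of proving~(iii) at a nearest
vertex, come from~\cite{BIM}. The recursion~(\ref{eq_rec}) is the simplicial
case of a device of Das, Simmons and Urba\'nski~\cite[Theorem~13.1.1]{DSU}.
Deducing the action from the invariance of a kernel is the method
of~\cite{DSU,MP,Monod}.
\end{rem*}

Section~\ref{sec_hyp} fixes the model and proves two lemmas of linear algebra.
Section~\ref{sec_unique} contains part~(i) of Theorem~\ref{thm_B} and the
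uniqueness in part~(ii). Theorem~\ref{thm_A} and the existence in
Theorem~\ref{thm_B} are proved in Section~\ref{sec_constr}.

\section{Hyperbolic Space and Gram Matrices}\label{sec_hyp}

Let $E$ be a real Hilbert space of dimension $\alpha$. On the Hilbert space
$\sH=\RR\oplus E$ consider the form $B((s,w),(s',w'))=ss'-\langle
w,w'\rangle$, and set
$$C=\{(s,w): s>0,\ \|w\|\leq s\},\qquad D=\{(1,w):\|w\|\leq1\}.$$
Then $\HH=\HH^\alpha$ is the set $\{p\in C:B(p,p)=1\}$ with the distance given
by $\cosh d(p,q)=B(p,q)$. Its \emph{hyperbolic subspaces} are its nonempty
intersections with closed linear subspaces of $\sH$. The bordification
$\overline\HH$ is the set of rays in $C$, identified with the \emph{Klein
ball} $D$ in its norm topology. Under this identification $\HH$ is the open
ball, geodesics are chords, and $\p\HH$ is the sphere, which corresponds to
the isotropic rays. By the Cauchy--Schwarz inequality, for $u,u'\in C$,
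\begin{equation}\label{eq_CS}
B(u,u')\geq0,\quad\text{with equality only if $u,u'$ span the same ray.}
\end{equation}
We shall use two classical facts.
\begin{enumerate}
\item[(F1)] A group of isometries of a complete CAT(0) space, such as $\HH$,
has a fixed point if it has a bounded orbit~\cite[II.2.8]{BH}.
\item[(F2)] In a Hilbert space, a decreasing sequence of nonempty bounded
closed convex sets has nonempty intersection, these sets being weakly compact.
\end{enumerate}

For $p\in\HH$, put
$$\langle u,u'\rangle_p=2B(u,p)B(u',p)-B(u,u').$$
For $p_0=(1,0)$ this is the scalar product of $\sH$. For any other $p$ it is
an equivalent scalar product. Indeed, with $q=p+p_0$, the bounded involution
$u\mapsto 2B(u,q)q/B(q,q)-u$ preserves $B$ and exchanges $p$ and $p_0$. In
particular, a closed subspace $W\ni p$ splits as $\RR p\oplus(W\cap p^\perp)$
with $-B$ a Hilbert scalar product on the second summand, so that $\HH\cap W$
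is itself a hyperbolic space.

The following lemma is well known; compare~\cite[Section~3]{MP}. Primes refer
to a second space of the above kind.

\begin{lemma}\label{lem_gram}
Let $(u_i)$ and $(u'_i)$ be families in $C$ and $C'$, with closed linear spans
$W$ and $W'$. Assume that $B(u_i,u_j)=B'(u'_i,u'_j)$ for all $i,j$, and that
these numbers are not all zero. Then $u_i\mapsto u'_i$ extends to a unique
topological linear isomorphism $W\to W'$. It preserves the forms and maps the
nonempty set $\HH\cap W$ isometrically onto $\HH'\cap W'$.
\end{lemma}

\begin{proof}
Choose $i,j$ with $B(u_i,u_j)>0$. For a suitable $t>0$ we have
$p=t(u_i+u_j)\in\HH$ and $p'=t(u'_i+u'_j)\in\HH'$. The two families have the
same Gram matrix for the scalar products $\langle\,,\rangle_p$ and
$\langle\,,\rangle_{p'}$, which gives the isomorphism. It sends $p$ to $p'$
and preserves the forms by continuity. Finally,
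$\HH=\{q\in\sH:B(q,q)=1,\ B(q,p)>0\}$, and likewise for $\HH'$.
\end{proof}

Let $\gamma\in\isom(\HH)$. The lemma, applied to $(p)_{p\in\HH}$ and $(\gamma
p)_{p\in\HH}$, extends $\gamma$ uniquely to a bounded operator on $\sH$
preserving $B$. This operator preserves $C$, because $C\cup\{0\}$ is the
closure of the cone over $\HH$. From now on isometries act linearly. An
isometry is \emph{hyperbolic} if it translates a geodesic line by a positive
amount, its \emph{translation length}.

\begin{lemma}\label{lem_hyp}
Let $\gamma\in\isom(\HH)$ and $\mu>1$. Suppose that $u_\pm\in C$ are
isotropic, with $B(u_+,u_-)=1$ and $\gamma u_\pm=\mu^{\pm1}u_\pm$. Then
$\gamma$ is hyperbolic of translation length $\ln\mu$. Moreover, for every
$z\in\overline\HH$ other than the ray of $u_-$, the sequence $\gamma^nz$
converges to the ray of $u_+$.
\end{lemma}

\begin{proof}
The unit speed geodesic $p(t)=(e^tu_++e^{-t}u_-)/\sqrt2$ is translated by
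$\ln\mu$. Any $u\in C$ can be written
$$u=B(u,u_-)\,u_++B(u,u_+)\,u_-+w$$
with $w\in\{u_+,u_-\}^\perp$. This subspace is $\gamma$-invariant, and on it
$-B$ equals $\langle\,,\rangle_{p(0)}$. Hence $\gamma^nw$ is bounded and
$\mu^{-n}\gamma^nu\to B(u,u_-)u_+$. We conclude by~(\ref{eq_CS}).
\end{proof}

\section{Representations of Triply Transitive Groups}\label{sec_unique}

\subsection{Systems of Isotropic Vectors}

Let a group $G$ act on a tree $\T$ with vertex set $V$. For $x\in V$ and
$z,z'\in V\cup\p\T$, let $(z|z')_x$ be the number of edges common to the
geodesics from $x$ to $z$ and from $x$ to $z'$. It is infinite when $z=z'$ is
an end.

\begin{defi}
Let $\pi:G\to\isom(\HH)$ be a homomorphism and let $\lambda>1$. A
\emph{$\lambda$-system} for $\pi$ is a map $v:V\times\p\T\to C$ such that, for
all $g\in G$, $x\in V$ and $\xi,\eta\in\p\T$:
\begin{enumerate}
\item[(S1)] $\pi(g)v(x,\xi)=v(gx,g\xi)$;
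\item[(S2)] $v(y,\xi)=\lambda\,v(x,\xi)$, where $y$ is the neighbour of $x$
towards $\xi$;
\item[(S3)] $B(v(x,\xi),v(x,\eta))=\lambda^{-2(\xi|\eta)_x}$.
\end{enumerate}
For $\xi=\eta$, condition (S3) means that $v(x,\xi)$ is isotropic.
\end{defi}

\begin{prop}\label{prop_system}
Assume that $\T$ has at least two ends.
\begin{enumerate}
\item[(i)] If $\pi$ has a $\lambda$-system and $g\in G$ is hyperbolic of
translation length $n$, then $\pi(g)$ is hyperbolic of translation length
$n\ln\lambda$.
\item[(ii)] Two irreducible actions which have $\lambda$-systems for the same
$\lambda$ are equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $x$ be a vertex on the axis of $g$, and let $\xi_+$ and $\xi_-$ be the
attracting and repelling ends. By (S1) and (S2),
\begin{equation}\label{eq_eigen}
\pi(g)v(x,\xi_\pm)=v(gx,\xi_\pm)=\lambda^{\pm n}v(x,\xi_\pm).
\end{equation}
In view of (S3), Lemma~\ref{lem_hyp} applies.

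(ii) Applying (S2) along the path from $x$ to $y$ gives
$v(y,\eta)=\lambda^kv(x,\eta)$, where the integer $k$ depends only on
$x,y,\eta$. Thus, by (S3), all the numbers $B(v(x,\xi),v(y,\eta))$ are the
same for the two systems, and Lemma~\ref{lem_gram} provides an isomorphism
between their closed spans. By (S1) the spans are invariant and the
isomorphism is equivariant. By irreducibility each span is the whole space.
\end{proof}

\subsection{Finding a System}

The classification therefore rests on the following statement, which involves
no topology on $G$.

\begin{thm}\label{thm_system}
Let $\T$ be a tree with all valences at least three, and let $G<\aut(\T)$ be
triply transitive on $\p\T$. Let $\pi:G\to\isom(\HH)$ be an action without
fixed point in $\overline\HH$, for which the stabilizer of some vertex has a
bounded orbit. Then $\pi$ has a $\lambda$-system for some $\lambda>1$.
\end{thm}

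We keep these hypotheses until the theorem is proved. A parametrized geodesic
$c:\ZZ\to V$ is determined by the ends $c(-\infty)$, $c(+\infty)$ and any
third end branching off at $c(0)$. Hence $G$ is transitive on parametrized
geodesics. Since segments and rays extend to such geodesics, $G$ is transitive
on each of the following sets:
\begin{itemize}
\item[--] the pairs $(x,y)\in V\times V$ at a given distance;
\item[--] the pairs $(x,\xi)\in V\times\p\T$;
\item[--] the triples $(x,\xi,\eta)\in V\times\p\T\times\p\T$ with
$(\xi|\eta)_x=0$.
\end{itemize}
By (F1) a vertex stabilizer fixes a point of $\HH$, so there is an equivariant
map $f:V\to\HH$. Two lemmas prepare the proof.

\begin{lemma}\label{lem_unbounded}
Let $M<G$ and $x\in V$ be such that $\{d(x,gx):g\in M\}$ contains all positive
even integers. Then $M$ fixes no point of $\HH$.
\end{lemma}

\begin{proof}
By transitivity, $d(f(y),f(z))=\rho(d(y,z))$ for some function $\rho$. If $M$
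fixes a point, then $\pi(M)f(x)$ is bounded, so $\rho$ is bounded on even
integers. As $\rho(2n+1)\leq\rho(2n)+\rho(1)$, the $G$-orbit $f(V)$ is
bounded. By (F1) it follows that $G$ has a fixed point, a contradiction.
\end{proof}

For $\xi\in\p\T$, the \emph{horospherical subgroup} $N_\xi$ consists of the
elements of $G$ that fix pointwise some ray leading to $\xi$.

\begin{lemma}\label{lem_ray}
The vectors of $C$ fixed by $\pi(N_\xi)$ form a single ray $L_\xi$, and this
ray is isotropic.
\end{lemma}

\begin{proof}
Let $x_0,x_1,\dots$ be a ray leading to $\xi$, and let $K_n<G$ be the
pointwise stabilizer of $\{x_n,x_{n+1},\dots\}$. Then $N_\xi$ is the
increasing union of the $K_n$. The sets
$$D_n=\{u\in D:\pi(g)u=u\text{ for all }g\in K_n\}$$
are bounded, closed, convex and decreasing, and $D_n$ contains a multiple of
$f(x_n)$. By (F2), the convex set $D_\infty=\bigcap_nD_n$ of $N_\xi$-fixed
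vectors of $D$ is nonempty.

Let $n\geq1$. Since $x_n$ has valence at least three, there is a vertex $y$
with $d(y,x_n)=n$ whose ray to $\xi$ first meets $x_0,x_1,\dots$ at $x_n$. An
element of $G$ sending $(x_0,\xi)$ to $(y,\xi)$ belongs to $K_n$ and moves
$x_0$ by $2n$. By Lemma~\ref{lem_unbounded}, therefore, $D_\infty$ misses the
open ball. A nonempty convex subset of a Hilbert sphere is a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_system}]
Define $v(x,\xi)$ by the conditions
$$v(x,\xi)\in L_\xi,\qquad B(v(x,\xi),f(x))=1.$$
Since $gN_\xi g^{-1}=N_{g\xi}$, we have $\pi(g)L_\xi=L_{g\xi}$, and (S1)
follows. If $y$ is the neighbour of $x$ towards $\xi$, then
$v(y,\xi)=\lambda v(x,\xi)$ for some $\lambda>0$. By (S1) and transitivity,
$\lambda$ does not depend on $(x,\xi)$, which gives (S2). For the same reason,
$B(v(x,\xi),v(x,\eta))$ has a constant value $\kappa\geq0$ when
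$(\xi|\eta)_x=0$. For arbitrary $x$ and $\xi\neq\eta$, use (S2) to move $x$ to
the vertex where its rays to $\xi$ and $\eta$ separate. This gives
\begin{equation}\label{eq_kappa}
B(v(x,\xi),v(x,\eta))=\kappa\,\lambda^{-2(\xi|\eta)_x}.
\end{equation}
It remains to exclude three cases.

\smallskip
\emph{Suppose $\kappa=0$.} By~(\ref{eq_CS}) all the rays $L_\xi$ coincide, so
$G$ fixes a point of $\p\HH$, contrary to the hypothesis. Thus $\kappa>0$.

\smallskip
\emph{Suppose $\lambda<1$.} Fix $x$. As $(\xi|\eta)_x$ takes arbitrarily large
finite values, (\ref{eq_kappa}) is unbounded. This is impossible, since all
the vectors $v(x,\xi)$ have norm $\sqrt2$ for $\langle\,,\rangle_{f(x)}$.

\smallskip
\emph{Suppose $\lambda=1$.} Let $a\in G$ shift a geodesic $c$ by one step. By
(S1) and (S2), $\pi(a)$ fixes $u=v(c(0),c(+\infty))+v(c(0),c(-\infty))$. Since
$B(u,u)=2\kappa>0$, it fixes a point of $\HH$. This contradicts
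Lemma~\ref{lem_unbounded} for $M=\langle a\rangle$.

\smallskip
Hence $\lambda>1$, and $v/\sqrt\kappa$ is a $\lambda$-system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}: part (i) and uniqueness]
Vertex stabilizers in $G$ are compact, so they have bounded orbits in any
continuous action. By Theorem~\ref{thm_system}, a continuous nonelementary
$\pi$ has a $\lambda$-system. Proposition~\ref{prop_system}(i) gives part~(i),
with $\ell_\pi=\ln\lambda$. Thus $\ell_\pi$ determines $\lambda$, and
uniqueness follows from Proposition~\ref{prop_system}(ii).
\end{proof}

\section{The Construction}\label{sec_constr}

\subsection{Arbitrary Trees}

Let $\T$ be any tree and let $\lambda>1$. Fix $o\in V$ and take
$E=\ell^2(V\setminus\{o\})$, with its standard basis $(\delta_y)$. Define
vectors $e_x\in\sH$ by $e_o=(1,0)$ and
\begin{equation}\label{eq_rec}
e_y=\lambda e_x+\sqrt{\lambda^2-1}\;\delta_y,
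\end{equation}
where $x$ is the neighbour of $y\neq o$ towards $o$.

\begin{proof}[Proof of Theorem~\ref{thm_A}]
\emph{The embedding and the action.} We show that
$B(e_x,e_y)=\lambda^{d(x,y)}$ on every finite subtree containing $o$, by
induction on its size. Attach a new vertex $y$ to a vertex $x$ of such a
subtree $S$. For $z\in S$ we have $B(\delta_y,e_z)=0$, and therefore
$$B(e_y,e_z)=\lambda B(e_x,e_z)=\lambda^{d(y,z)},\qquad
B(e_y,e_y)=\lambda^2-(\lambda^2-1)=1.$$
The first coordinate of $e_x$ is $\lambda^{d(o,x)}>0$. Hence
$\Psi_\lambda(x)=e_x$ lies in $\HH$, and (ii) holds. The span of the $e_x$
contains $e_o$ and every $\delta_y$, so it is dense. By Lemma~\ref{lem_gram},
each $g\in\aut(\T)$ gives a unique isometry $\pi_\lambda(g)$ with
$\pi_\lambda(g)e_x=e_{gx}$ for all $x$. By uniqueness, $\pi_\lambda$ is a
homomorphism.

\smallskip
\emph{The boundary.} If $x=x_0,x_1,\dots$ is the ray from $x$ to $\xi$, set
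$$v(x,\xi)=\lim_{n\to\infty}\lambda^{-n}e_{x_n}.$$
The limit exists: the ray eventually moves away from $o$, and then
by~(\ref{eq_rec}) the $n$-th increment is
$\lambda^{-n}\sqrt{\lambda^2-1}\,\delta_{x_n}$. We have
\begin{equation}\label{eq_norm}
B(v(x,\xi),e_x)=1,
\end{equation}
so $v(x,\xi)$ is nonzero and lies in $C$. Properties (S1) and (S2) are
immediate from the definition. If $(y_n)$ is the ray from $x$ to $\eta$, then
$d(x_n,y_n)=2n-2\min\{n,(\xi|\eta)_x\}$, which gives (S3). Thus $v$ is a
$\lambda$-system for $\pi_\lambda$, and sending $\xi$ to the ray of $v(o,\xi)$
defines an equivariant map $\p\T\to\p\HH$.

In the Klein ball, the image of $z\in V$ is $u_z=\lambda^{-d(o,z)}e_z$, and
the image of $z\in\p\T$ is $u_z=v(o,z)$. The identity
$B(u_z,u_{z'})=\lambda^{-2(z|z')_o}$ holds on $V$ by (ii), and on $V\cup\p\T$
by passing to the limit. For $\xi\in\p\T$ and $z\in V\cup\p\T$, the vector
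$u_\xi-u_z$ lies in $E$, where $-B$ is the scalar product. So
$$\|u_\xi-u_z\|^2=2\lambda^{-2(\xi|z)_o}-\lambda^{-2(z|z)_o}.$$
As $(z|z)_o\geq(\xi|z)_o$, this number lies between $\lambda^{-2(\xi|z)_o}$
and $2\lambda^{-2(\xi|z)_o}$. Hence $u_z\to u_\xi$ if and only if
$(\xi|z)_o\to\infty$, that is, if and only if $z\to\xi$. This proves~(i).

\smallskip
\emph{The convex hull.} Geodesics being chords of $D$, it suffices to prove
the bound in (iii) for a point $p\in\HH$ which is a finite positive linear
combination of vectors $v(o,\xi)$. Put
$$\psi(x)=B(p,e_x)=\cosh d(p,e_x).$$
By (S2) and~(\ref{eq_norm}), each $B(v(o,\xi),e_x)$ equals $\lambda^k$ for an
integer $k$ with $|k|\leq d(o,x)$. So $\psi$ takes finitely many values on
each ball of $\T$. By (ii) it tends to infinity with $d(o,x)$. It therefore
attains its minimum $m$ at some vertex $x$.

Using (S2), write $p=\sum_\xi s_\xi v(x,\xi)$ with $s_\xi>0$. Then $\sum_\xi
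s_\xi=m$ by~(\ref{eq_norm}). For a neighbour $y$ of $x$, let $m_y$ be the sum
of those $s_\xi$ for which the ray from $x$ to $\xi$ passes through $y$. By
minimality, (S2) and~(\ref{eq_norm}),
$$m\leq\psi(y)=\lambda^{-1}m_y+\lambda(m-m_y),$$
which rearranges to $m-m_y\geq m/(1+\lambda)$. Now expand $B(p,p)$ by (S3),
and keep only the pairs of ends lying beyond different neighbours of $x$:
$$1=B(p,p)\geq\sum_y m_y(m-m_y)\geq\frac{m^2}{1+\lambda}.$$
Thus $\cosh d(p,e_x)=m\leq\sqrt{1+\lambda}$.
\end{proof}

\subsection{The Irreducible Component}

\begin{proof}[End of proof of Theorem~\ref{thm_B}]
Apply the construction to $\T_r$ with $\ln\lambda=\ell$, and let $W$ be the
closed span of the vectors $v(x,\xi)$. By (S1) and (S3), $\HH\cap W$ is a
$G$-invariant hyperbolic subspace. Let $\pi$ be the action of $G$ on it.

The space $W$ is separable. The $\delta_y$-coordinate of $v(o,\xi)$ is nonzero
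exactly when $y$ lies on the ray from $o$ to $\xi$. Finitely many distinct
rays from $o$ are eventually disjoint, so the vectors $v(o,\xi)$ are linearly
independent. Hence $\HH\cap W$ is isometric to $\HH^\infty$.

The points of $\HH$ in the linear span of the $e_x$ are dense and have open
stabilizers. Since the action is isometric, it follows that $\pi_\lambda$, and
hence $\pi$, is continuous.

Let $Z\subseteq\overline\HH$ be nonempty, closed and $G$-invariant, and take a
hyperbolic element of $G$. By~(\ref{eq_eigen}) and Lemma~\ref{lem_hyp}, $Z$
contains the image of its repelling end or that of its attracting end. As
$\Lambda$ is a single $G$-orbit, we get $Z\supseteq\Lambda$. Since $\Lambda$
is infinite, $G$ has no finite orbit in $\overline\HH$, so $\pi$ is
nonelementary. Taking for $Z$ the closure of an invariant hyperbolic subspace
$\HH\cap W'$, we find that $W'\supseteq W$. So $\HH\cap W$ is the smallest
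invariant hyperbolic subspace, and $\pi$ is irreducible. Finally, $v$ is a
$\lambda$-system for $\pi$, so $\ell_\pi=\ell$ by
Proposition~\ref{prop_system}(i).
\end{proof}

\end{document}
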